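# Saturation line of a dilute three-dimensional Fermi gas with Rabi coupling beyond mean field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the zero-temperature polarization of a dilute, repulsive, two-component Fermi gas with Rabi coupling, working with the full many-body Hamiltonian. The spontaneous population imbalance found in a mean-field treatment is absent at every interaction strength. The transition that does occur is the saturation of the polarization along the Rabi field. We prove that it lies at $E_R/E_K=1-y-\frac98y^2+O(y^3)$, where $y=E_I/E_K$ and $E_R,E_I,E_K$ are the Rabi, interaction and kinetic energy scales. Above this line the ground state is exactly one Fermi sea, stable against any number of spin flips. Below it, outside a strip of width $O(y^3)$, the minority fraction grows with exponent $3/2$. The proof rests on matching energy bounds whose error is proportional to the number of minority atoms.

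## 1. Introduction

Coherent coupling of two hyperfine states is a standard tool in Bose and Fermi gases [1, 2], and ferromagnetic behaviour has been observed in repulsive $^6$Li [3]. Penna and Salasnich [4] studied the combination of the two effects in three dimensions. Their mean-field phase diagram contains a phase with spontaneous polarization along $z$. At weak repulsion it empties the upper Rabi branch when $E_R>E_K$, independently of the interaction.

A spin rotation turns the Rabi term into a difference of chemical potentials [5], so the problem is one of imbalanced Fermi gases. Bishop [6] computed the energy of a single impurity in perturbation theory. This energy enters the usual single-spin-flip stability criterion and the Landau description of the strongly polarized gas [7–9]. That criterion does not exclude an earlier instability involving many flips.

Rigorous work has not reached this regime. For spin-independent potentials, Lieb, Seiringer and Solovej [10] proved the first-order equation of state. Giacomelli, Hainzl, Nam and Seiringer [11] proved the second-order one for comparable spin densities, with remainder $O(n^{7/3+1/120})$. An error proportional to the volume cannot establish exact saturation. Even if this remainder held at all polarizations, it would locate the onset only within $y^{0.81}$, which exceeds the whole interaction shift. Moser and Seiringer [12] bounded the energy of one point-interacting impurity uniformly in the volume, without obtaining an expansion.

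In this paper we prove a second-order equation of state that is uniform down to zero minority density, and deduce the phase boundary and the onset law. The two coefficients are Bishop's. What is new, to our knowledge, is the proof that they control the ground state for every number of flipped spins in the thermodynamic limit. The lower bound uses the completion of squares and the anticommutator device of [11, 13], with a pair estimate that keeps all errors proportional to the minority number. The upper bound uses a many-impurity version of the Edwards wave function [14].

Section 2 defines the model and section 3 presents the phase diagram. Section 4 proves the two energy bounds behind it, and section 5 treats the spin polarizations.

## 2. Field-theory Hamiltonian and its spin symmetry

We set $\hbar^2/2m=1$ and place $N$ fermions in a periodic box of side $L$. A repulsive contact potential must be regularized in three dimensions. Let $V\ge0$ be nonzero, bounded, radial and compactly supported. It need not be weak. With $x_\pm=x\pm r/2$ and $|A|^2=A^\dagger A$,

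$$
H=H_0+E_RS_x,\qquad H_0=\sum_\sigma\int|\nabla\psi_\sigma|^2dx+W,\qquad E_R=\hbar\Omega>0, \tag{1}
$$

$$
W=\iint V(r)|b(x,r)|^2\,dx\,dr,\qquad b=\tfrac12\left[\psi_\downarrow(x_-)\psi_\uparrow(x_+)+\psi_\downarrow(x_+)\psi_\uparrow(x_-)\right].
$$

The formal choice $V=g\delta$ gives the Hamiltonian of [4]. The operator $b$ annihilates a spin singlet. As for the contact interaction, parallel spins do not interact and $H_0$ commutes with all spin rotations.

Let $f=1-\varphi$ solve $-2\nabla^2f+Vf=0$ with $f=1-a/|r|$ at large distance, so that $0\le f\le1$. Put $v=Vf$, let $w$ be its Fourier transform, and write $\int_k=\int d^3k/(2\pi)^3$. Then

$$
w(0)=8\pi a,\qquad \hat\varphi(k)=\frac{w(k)}{2k^2},\qquad \gamma:=\int Vf^2=8\pi a-\int_k\frac{w(k)^2}{2k^2}. \tag{2}
$$

The rotated fields $c=(\psi_\uparrow-\psi_\downarrow)/\sqrt2$ and $d=(\psi_\uparrow+\psi_\downarrow)/\sqrt2$ leave the form of $H_0$ unchanged. The number $M$ of $d$ particles is therefore conserved, and

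$$
H=H_0+E_R(M-N/2). \tag{3}
$$

Spin symmetry forces $M\le N/2$ in a ground state (section 5).

## 3. Ground-state energy and phase diagram

With $k_n=(6\pi^2n)^{1/3}$, the energy scales of [4] are $E_K=k_n^2$ and $E_I=8\pi an$. Define

$$
y=\frac{E_I}{E_K}=\frac{4k_na}{3\pi},\qquad \Delta=1-y-\frac98y^2-\frac{E_R}{E_K}.
$$

The thermodynamic limit $N/L^3\to n$ is taken at fixed $y\le y_0$. The number $y_0>0$ and all constants $C,C_0$ depend only on $V$. Let $E(N,M)$ be the lowest energy of $H_0$ at given $N$ and $M$.

**Theorem 1 (equation of state).** If $M/N\to\nu\in(0,\frac12]$, every limit point $\mathcal E$ of $E(N,M)/(NE_K)$ satisfies

$$
\left|\mathcal E-\tfrac35\left[(1-\nu)^{5/3}+\nu^{5/3}\right]-\nu\left(y+\tfrac98y^2\right)\right|\le C\nu\left(y^3+y|\ln y|\,\nu^{2/3}\right). \tag{4}
$$

**Theorem 2 (phase diagram).** Let $\nu$ be any limit point of $\langle M\rangle/N$ in ground states of $H$.

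(a) If $\Delta\le-C_0y^3$, then for all large $L$ every ground state has $M=0$. It is a free Fermi sea of $c$ particles.

(b) If $\Delta\ge C_0y^3$, then $C^{-1}\Delta^{3/2}\le\nu\le C\Delta^{3/2}$ and

$$
\left|\frac{\nu}{\Delta^{3/2}}-1\right|\le C\varepsilon^{1/2},\qquad \varepsilon=\frac{y^3}{\Delta}+y|\ln y|+\Delta^{1/2}. \tag{5}
$$

(c) If $|\Delta|\le C_0y^3$, then $\nu\le Cy^{9/2}$.

Both theorems follow from two bounds. Let $E^0(N_0)$ be the sum of the $N_0$ lowest values of $p^2$, and let $F$ be a corresponding set of momenta. Choose the unit of length so that the largest of them has modulus 1. The scattering length $a$ is now the small parameter, and

$$
\operatorname{range}V\le Ca,\qquad \|V\|_1\le Ca,\qquad \|V\|_2^2\le C/a. \tag{6}
$$

On states with $N_c$ particles of type $c$, the kinetic energy is $E^0(N_0)+N_c-N_0+K$, where

$$
K=\sum_{p\notin F}|p^2-1|\,c_p^\dagger c_p+\sum_{p\in F}|p^2-1|\,c_pc_p^\dagger+\sum_qq^2d_q^\dagger d_q .
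$$

Let $\kappa$ be the Fermi momentum of $M$ free particles, and put

$$
e(a)=\frac{4a}{3\pi}+\frac{2a^2}{\pi^2}.
$$

**Proposition 1.** Let $a$ be small and $L$ large, with a threshold on $L$ independent of the state and of $M$. Every normalized state with $M$ particles of type $d$ obeys

$$
\langle K+W\rangle\ge\left[e(a)-Ca^3\right]M+\max\left\{0,\;E^0(M)-Ca|\ln a|\,\kappa^2M\right\}. \tag{7}
$$

**Proposition 2.** If $N_0$ and $M$ are closed-shell numbers and $\kappa$ has a limit in $(0,1]$ as $L\to\infty$, then

$$
E(N_0+M,M)\le E^0(N_0)+E^0(M)+\left[e(a)+Ca^3+Ca^2\kappa+o(1)\right]M. \tag{8}
$$

*Proof of Theorem 1.* Apply (7) with $N_0=N-M$. Apply (8) to the smallest closed shells containing $N-M$ and $M$ particles, which adds $o(L^3)$ particles. Adding particles cannot lower the energy, because every one- and two-body term of $H_0$ is nonnegative.

Now use $a^2\kappa\le a^3+a\kappa^2$ and restore the units. The two Fermi momenta tend to $k_n(1-\nu)^{1/3}$ and $k_n\nu^{1/3}$. Replacing the first by $k_n$ in the interaction term changes $\mathcal E$ by $O(y\nu^2)$. Finally, $e(k_na)=y+\frac98y^2$. ∎

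### 3.1. Saturated regime

Take $N_0=N$, so that $N_c-N_0=-M$. By (3) and (7), in the sector $M$,

$$
H\ge E^0(N)-\tfrac12NE_R+M\left[E_R-1+e(a)-Ca^3\right].
$$

The first two terms are the ground-state energy of the sector $M=0$. If $\Delta\le-C_0y^3$, with $C_0$ and $L$ large, the bracket is positive. This proves (a).

### 3.2. Partially polarized regime

It suffices to consider ground states of definite $M$. By (3) and (4), the energy relative to the saturated state, in units of $NE_K$, is

$$
\mathcal F(\nu)=-\Delta\nu+\tfrac35\nu^{5/3}+\mathcal G(\nu)+O\left(\nu y^3+y|\ln y|\,\nu^{5/3}\right),
$$

where $\mathcal G=\frac35[(1-\nu)^{5/3}-1]+\nu$ lies in $[0,C\nu^2]$. If $M/N\to0$, then $W\ge0$ gives $\mathcal F\ge0$.

A ground state has $\mathcal F\le0$, so $\nu^{2/3}\le C(\max\{\Delta,0\}+y^3)$. This proves (c) and the upper bound in (b).

For $\Delta\ge C_0y^3$, a trial fraction equal to a small multiple of $\Delta^{3/2}$ gives $\mathcal F\le-\Delta^{5/2}/C$. Since $\mathcal F(\nu)\ge-2\Delta\nu$, the ground state has $\nu\ge\Delta^{3/2}/C$. These bounds already imply (5) unless $\Delta$ is small.

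For small $\Delta$, put $\nu=\Delta^{3/2}\xi$. For bounded $\xi$,

$$
\mathcal F=\Delta^{5/2}\left[-\xi+\tfrac35\xi^{5/3}+O(\varepsilon)\right].
$$

The function $-\xi+\frac35\xi^{5/3}$ has a unique, nondegenerate minimum at $\xi=1$. This proves (5) and completes Theorem 2. ∎

## 4. Energy bounds at the phase boundary

We use the units of (6). Since $v$ is even and nonnegative,

$$
|w|\le8\pi a,\qquad |w(k)-8\pi a|\le Ca\min(1,a^2k^2). \tag{9}
$$

### 4.1. The scattering integral

For a momentum $s$ in the Fermi sea and a minority momentum $|q|\le1$, define

$$
k=p-\frac{s+q}{2},\qquad D=p^2-s^2+|s+q-p|^2=2k^2+\tfrac12|s+q|^2-s^2,
$$

$$
J(s,q)=\int_pw(k)^2\left[\frac1{2k^2}-\frac{\mathbb 1_{|p|>1}}{D}\right]. \tag{10}
$$

Integrals over $s$ always run over the unit ball.

**Lemma 1.** $\int_s[8\pi a+J(s,q)]=e(a)+O(a^3+a^2|q|)$.

*Proof.* The bracket in (10) is $O(k^{-4})$ for $|k|\ge3$, and $D\ge|s+q-p|^2$ for $|p|>1$. Hence the bracket is absolutely integrable in $p$, uniformly in $s$ and $q$. By (9), replacing $w^2$ with $(8\pi a)^2$ costs $O(a^3)$.

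Let $I(q)$ be the integral of the bracket against $d^3s\,d^3p$. It is Lipschitz in $q$. In the region $|k|\ge3$, the $q$-gradient at fixed $k$ is $O(k^{-4})$. In the region $|k|\le3$, the first term contributes a constant. The second is bounded near the moving boundary $|k|=3$, and at fixed $p$

$$
|\nabla_qD^{-1}|\le2D^{-3/2}\le2(1-s^2)^{-1/2}|s+q-p|^{-2},
$$

which is integrable.

At $q=0$ we have $D=2p\cdot(p-s)$. Restrict to $|p|<\Lambda$. The first term gives $8\pi^2\Lambda/3+o(1)$, and the second gives

$$
2\pi^2\int_1^\Lambda p\,dp\int_{-1}^1\frac{1-z^2}{p-z}\,dz
=2\pi^2\left[\frac{p^3+p}2-\frac{(p^2-1)^2}4\ln\frac{p+1}{p-1}\right]_1^\Lambda
=2\pi^2\left(\frac{4\Lambda}3-1\right)+o(1).
$$

Thus $I(0)=2\pi^2$ and $(8\pi a)^2I(0)/(2\pi)^6=2a^2/\pi^2$. Also $\int_s8\pi a=4a/3\pi$. ∎

### 4.2. Upper bound

Here $k$ and $D$ are taken at $q=0$. Let $\chi$ be the indicator of the conditions $p\notin F$ and $|p-s|>2\kappa$, and put

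$$
z_s(r)=L^{-3}\sum_p\chi\,\frac{w(k)}D\,e^{i(p-s)\cdot r},\qquad s\in F .
$$

Let $P$ project onto the plane waves $e_s$ with $s\in F$. For minority positions $x_1,\dots,x_M$, define $Z$ on the range of $P$ by

$$
(Ze_s)(x)=-\sum_iz_s(x-x_i)\,e_s(x).
$$

Then $PZ=0$, and $Z$ commutes with complex conjugation because $F=-F$. Let $\Xi$ be the normalized Slater determinant obtained by applying $1+Z$ to a fixed real basis of the range of $P$. The trial state is $\Phi(x_1,\dots,x_M)\,\Xi$, where $\Phi$ is the real minority Fermi sea.

The one-body density matrix of $\Xi$ is $\Pi=(1+Z)G^{-1}(1+Z)^\dagger$, with $G=1+Z^\dagger Z\ge1$ on the range of $P$. Write $\omega=|p^2-1|$, and let $\partial$ be a derivative in a minority coordinate. Then

$$
\begin{aligned}
\operatorname{tr}p^2(\Pi-P)&=\operatorname{tr}\omega\left(ZG^{-1}Z^\dagger+P-G^{-1}\right)\le\operatorname{tr}\omega\left(ZZ^\dagger+Z^\dagger Z\right),\\
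\|\partial\Xi\|^2&=\operatorname{tr}G^{-1}\partial Z^\dagger(1-\Pi)\,\partial Z\le\operatorname{tr}\partial Z^\dagger\partial Z,\\
\Pi&\le(1+Z)P(1+Z)^\dagger .
\end{aligned} \tag{11}
$$

The second line uses $\langle\Xi,\partial\Xi\rangle=0$, which holds because $\Xi$ is real and normalized. The same identity removes the cross term in the minority kinetic energy.

In $\Phi$, the mean of $|\sum_ie^{i(p-s)\cdot x_i}|^2$ is at most $M$ for $p\ne s$. By (11), the kinetic energy therefore exceeds $E^0(N_0)+E^0(M)$ by at most

$$
ML^{-6}\sum_{s,p}\chi\,\frac{w(k)^2}D. \tag{12}
$$

By convexity, $W\le\iint V(r)|d(x_-)c(x_+)|^2$. The last line of (11) then bounds the interaction energy by

$$
ML^{-3}\sum_{s\in F}\int V(r)\left\langle|1-z_s(r)-Y|^2\right\rangle_\Phi dr,\qquad Y=\sum_{i\ge2}z_s(r+x_1-x_i). \tag{13}
$$

Conditioned on $x_1$, the other positions are distributed according to a Slater determinant. Its density is at most $M/L^3$ and has Fourier components only of modulus at most $2\kappa$. Hence $\langle Y\rangle=0$. The variance of a one-body sum in a Slater state is at most the density integrated against the squared function. Since $D\ge|p-s|^2$,

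$$
\langle|Y|^2\rangle\le ML^{-3}\|z_s\|_2^2\le C\kappa^3\cdot a^2/\kappa .
$$

So $Y$ contributes at most $Ca^3M$ to (13).

Now let $L\to\infty$. The sums converge to integrals, their tails being controlled by Parseval's identity for $v$. In the limit, $e^{is\cdot r/2}z_s=\varphi-\beta_s$, where

$$
\beta_s(r)=\int_pw(k)\left[\frac1{2k^2}-\frac\chi D\right]e^{ik\cdot r},\qquad|\beta_s|\le Ca .
$$

Put $\tilde J=\int v\beta_s=J(s,0)+O(a^2\kappa)$. By (6) and (9),

$$
\int V|1-z_s|^2=\int V\left|f+(e^{is\cdot r/2}-1)+\beta_s\right|^2=\gamma+2\tilde J+O(a^3).
$$

By (2), the kinetic term is $\int_p\chi w^2/D=8\pi a-\gamma-\tilde J$. The sum of (12) and (13) is therefore at most $M\int_s[8\pi a+\tilde J+Ca^3]+o(M)$. Lemma 1 proves Proposition 2. ∎

### 4.3. Lower bound: a pair estimate

It suffices to treat states $\Psi$ containing finitely many momenta, since they form a form core. Introduce three species of excitations:

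- particles, $\alpha_{u,p}=c_p$ for $p\notin F$, with energy $\omega_u=|p^2-1|$;
- holes, $\alpha_{h,p}=c^\dagger_{-p}$ for $-p\in F$, with energy $\omega_h=|p^2-1|$;
- minority atoms, $\alpha_{d,p}=d_p$, with energy $\omega_d=p^2$.

Then $K=\sum\omega|\alpha|^2$. Define

$$
\bar\omega=\min(\omega,1),\qquad \bar K=\sum\bar\omega|\alpha|^2,\qquad \mathcal R=\langle\bar K\rangle+a^2M .
$$

A field of species $j$ is an operator $\phi(x)=L^{-3/2}\sum_pg(p)e^{ip\cdot x}\alpha_{j,p}$ with $|g|\le1$. Its norm is $\|\phi\|=(L^{-3}\sum|g|^2)^{1/2}$. The integral $\int\|\phi(x)\Psi\|^2dx$ is at most the mean number of excitations in the support of $g$. A shift of $x$ only changes the phase of $g$.

**Lemma 2.** If $\phi_1$ is a field of any species and $\phi_2$ a field of species $d$, then

$$
\int\|\phi_1(x)\phi_2(x)\Psi\|^2dx\le C\left(1+\min\{\|\phi_1\|,\|\phi_2\|\}^2\right)\mathcal R .
$$

*Proof.* The fields anticommute, so we may bound either one by its norm and count excitations with the other. Split both at $\omega=1$. The low parts have norm at most $C$, and the number of excitations with $\omega>1$ is at most $\bar K$. This handles every product containing a high part.

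Split the low parts into dyadic shells, $\eta/2<\omega\le\eta$ for $\phi_1$ and $\eta'/2<\omega\le\eta'$ for $\phi_2$. Stop at a last shell containing all energies below a dyadic value in $(a^2/2,a^2]$. For large $L$, the squared norms of the pieces are at most $C\eta$ and $C\eta'^{3/2}$.

The last shell of $\phi_1$, multiplied by the whole low part of $\phi_2$, contributes at most $Ca^2M$. For two ordinary shells the integral is at most

$$
C\min\left\{\frac{\eta'^{3/2}}\eta,\ \frac\eta{\eta'}\right\}\langle\bar K\rangle .
$$

The square roots of these minima sum over $\eta$ to at most $C\eta'^{1/8}$, which is summable over $\eta'$. For the last shell of $\phi_2$, use the first entry of the minimum: $\sum_\eta(a^3/\eta)^{1/2}\le C$. The triangle inequality concludes the proof. ∎

Let $\psi_{j,t}$, also written $u_t,h_t,d_t$, be the fields with $g=e^{-t\omega_j}$. Thus $c=u_0+h_0^\dagger$. Let $\ell$ be the part of $d$ with $|q|\le1$, and set $\tau=a^{-2}$. For $0<t\le2\tau$ and large $L$,

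$$
\|u_t\|,\|d_t\|\le C\max(t^{-3/4},t^{-1/2}),\qquad\|h_t\|\le C(1+t)^{-1/2},\qquad\|\ell\|\le C. \tag{14}
$$

### 4.4. Lower bound: completing the squares

Put $Q(x)=\ell(x)h_0^\dagger(x)$ and expand $\iint V(r)|b(x,r)-f(r)Q(x)|^2\ge0$. This gives

$$
W\ge\iint v(r)\left[Q^\dagger(x)\,d(x_-)c(x_+)+\text{h.c.}\right]dx\,dr-\gamma\int Q^\dagger Q\,dx .
$$

Insert $c=u_0+h_0^\dagger$. The $u_0$ part is $\Gamma_0+\Gamma_0^\dagger$, where

$$
\Gamma_t=\iint v(r)\,\ell^\dagger(x)\,d_t(x_-)\,h_t(x)\,u_t(x_+)\,dx\,dr .
$$

In the other part, normal-order $h_0h_0^\dagger$. The quartic remainder pairs $h_0\ell\Psi$ with $h_0d\Psi$, so Lemma 2 bounds it by $Ca\mathcal R$. Also $Q^\dagger Q\le|F|L^{-3}\ell^\dagger\ell$. With $n_q=\langle d_q^\dagger d_q\rangle$, we obtain

$$
\langle W\rangle\ge2\operatorname{Re}\langle\Gamma_0\rangle+\sum_{|q|\le1}n_q\,L^{-3}\sum_{s\in F}\left[2w\left(\tfrac{s-q}2\right)-\gamma\right]-Ca\mathcal R. \tag{15}
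$$

For each species $j$, anticommute $\psi_{j,t}$ to the right and write $\int_0^\tau\Gamma_t\,dt=\sum_pX_{j,p}^\dagger\alpha_{j,p}$. Explicitly,

$$
X_{j,p}=\pm L^{-3/2}\int_0^\tau dt\,e^{-t\omega_j(p)}\iint v(r)\,e^{-ip\cdot x_j}\,\psi_{i,t}^\dagger(x_i)\,\psi_{i',t}^\dagger(x_{i'})\,\ell(x)\,dx\,dr. \tag{16}
$$

Here $i,i'$ are the other two species and $(x_u,x_h,x_d)=(x_+,x,x_-)$. In momentum space, $\Gamma_t$ depends on $t$ through $e^{-tD}$, where $D=\omega_u+\omega_h+\omega_d$. Hence $\sum\omega X^\dagger\alpha=\Gamma_0-\Gamma_\tau$, and

$$
\langle K\rangle+2\operatorname{Re}\langle\Gamma_0\rangle=\Sigma-\sum_{j,p}\omega_j\|X_{j,p}\Psi\|^2+2\operatorname{Re}\langle\Gamma_\tau\rangle, \tag{17}
$$

where

$$
\Sigma=\sum_{j,p}\omega_j\|(\alpha_{j,p}+X_{j,p})\Psi\|^2\ge0 .
$$

By (14), $|\langle\Gamma_\tau\rangle|\le8\pi a\|h_\tau\|\|u_\tau\|M\le Ca^3M$.

**Lemma 3.** For each species $j$,

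$$
\sum_p\omega_j\|X_{j,p}\Psi\|^2\le\sum_{|q|\le1}\sigma_j(q)\,n_q+Ca\mathcal R,\qquad
\sigma_j(q)=L^{-6}\sum_{s\in F,\,p\notin F}\omega_j\,w(k)^2\left(\frac{1-e^{-\tau D}}D\right)^2 .
$$

In $\sigma_j$, the energy $\omega_j$ is $p^2-1$, $1-s^2$ or $|s+q-p|^2$ for $j=u,h,d$ respectively.

*Proof.* For $j=u,h$, use $X^\dagger X\le X^\dagger X+XX^\dagger$. The normal-ordered terms with six fields then cancel. For $j=d$, normal-order $X^\dagger X$ directly, since adding $XX^\dagger$ would produce a term with no minority field.

The double contraction gives $\sigma_j$. There remain eight single contractions, listed below, and one six-field term for $j=d$.

| $j$ | contracted field → remaining pair |
|---|---|
| $u$ | $h\to d\ell,\quad d\to h\ell,\quad \ell\to hd$ |
| $h$ | $u\to d\ell,\quad d\to u\ell,\quad \ell\to ud$ |
| $d$ | $u\to h\ell,\quad h\to u\ell$ |

Denote the integration variables of the two copies of (16) by $t,x,r$ and $t',x',r'$, and put $T=t+t'$. The sum over $p$ produces the position-space kernel $A$ of $\omega_je^{-T\omega_j}$. Contracting species $i$ produces the kernel $B$ of $e^{-T\omega_i}$, and contracting $\ell$ produces that of $\mathbb 1_{|q|\le1}$. Both $A$ and $B$ are evaluated at shifts of $x-x'$.

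Integrate first over $x$ at fixed $x-x'$. By the Cauchy–Schwarz inequality and Lemma 2, the remaining fields give at most $C\mathcal R$. The pair $ud$ carries an extra factor $(1+t^{-3/4})(1+t'^{-3/4})$. Integration over $x-x'$, $r$ and $r'$ then gives at most $Ca^2\|A\|_2\|B\|_2$. These norms follow from (14) and $\omega e^{-T\omega}\le CT^{-1}e^{-T\omega/2}$.

*Long times.* For $T\ge1$ we have $\|A\|_2\|B\|_2\le CT^{-3/2}$. The time integrals give at most $C\tau^{1/2}=C/a$, with or without the extra factor. The contribution is at most $Ca\mathcal R$.

*Short times, regular terms.* Let $T\le1$. For the pair $ud$ we have $\|A\|_2\|B\|_2\le C$, and the extra factor is integrable. For the other terms, except the two in which $A$ and $B$ belong to the species $u$ and $d$, we have $\|A\|_2\|B\|_2\le CT^{-7/4}$. This is integrable against $T\,dT$, so these terms give $Ca^2\mathcal R$.

*Short times, the two exceptional terms.* Here $\|A\|_2\|B\|_2\le CT^{-5/2}$. The range $a^2\le T\le1$ gives $Ca^2\mathcal R\int_{a^2}^1T^{-3/2}dT\le Ca\mathcal R$.

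For $T\le a^2$, write the $u$ kernel as the sum over all momenta, with $\omega_u=p^2-1$, minus the sum over $F$. The second piece has bounded $L^2$ norm and is treated like a regular term. What remains are Gaussian kernels with $\|A\|_1\le C/T$ and $\|B\|_1\le C$. Young's inequality and (6) give

$$
\iiint v(r)v(r')\left|A\left(z+\tfrac{r-r'}2\right)B\left(z-\tfrac{r-r'}2\right)\right|dz\,dr\,dr'\le\|v\|_2^2\|A\|_1\|B\|_1\le\frac C{aT}.
$$

Integrating against $T\,dT$ up to $a^2$ gives $Ca\mathcal R$ again.

*The six-field term.* For $j=d$, the bound $\|A\|_1\le C/T$ holds for all $T$. Estimate the two hole fields by their norms and the two pairs $u\ell$ by Lemma 2. The term is at most

$$
Ca^2\mathcal R\int_0^\tau\!\!\int_0^\tau\frac{dt\,dt'}{(t+t')\sqrt{(1+t)(1+t')}}\le Ca^2|\ln a|\,\mathcal R\le Ca\mathcal R .\qquad∎
$$

### 4.5. Lower bound: absorbing the error

Since $\sum_j\omega_j=D$, the summand of $\sum_j\sigma_j$ is $w^2(1-e^{-\tau D})^2/D$. It is bounded at fixed $a$, and its tail is controlled as in section 4.2. Passing to integrals, uniformly in $q$, and using (2) and (10),

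$$
\sum_j\sigma_j(q)\le\int_s\left[8\pi a-\gamma-J(s,q)\right]+o(1).
$$

Combine this with (15), (17) and Lemma 3. By (9) and Lemma 1, the total coefficient of $n_q$ for $|q|\le1$ is at least

$$
e(a)-Ca^3-Ca^2|q|\ge e(a)-Ca^3-Caq^2 .
$$

Both $\sum_{|q|\le1}q^2n_q$ and $\sum_{|q|>1}n_q$ are at most $\langle\bar K\rangle$. Therefore

$$
\langle K+W\rangle\ge\Sigma+e(a)M-Ca\mathcal R. \tag{18}
$$

It remains to bound $\mathcal R$ in terms of $\Sigma$. For $j=u,d$, apply Minkowski's inequality and Parseval's identity to (16). With (14), this gives

$$
\Big(\sum_p\bar\omega_j\|X_{j,p}\Psi\|^2\Big)^{1/2}\le CaM^{1/2}\int_0^\tau\frac{\min(t^{-3/4},t^{-1})}{(1+t)^{1/2}}\,dt\le CaM^{1/2}. \tag{19}
$$

For $j=h$, use Lemma 3. Since $\omega_h/D^2\le\min(D^{-1},D^{-2})$ and $D\ge|s+q-p|^2$, we have $\sigma_h\le Ca^2$. It follows that

$$
\langle\bar K\rangle\le2\Sigma+2\sum\bar\omega\|X\Psi\|^2\le2\Sigma+Ca^2M+Ca\mathcal R .
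$$

For small $a$ this implies $\mathcal R\le C(\Sigma+a^2M)$, and (18) becomes

$$
\langle K+W\rangle\ge(1-Ca)\Sigma+\left[e(a)-Ca^3\right]M. \tag{20}
$$

Finally, (19) without the weight $\bar\omega$ loses the factor $(1+t)^{-1/2}$ and gives $\sum_q\|X_{d,q}\Psi\|^2\le Ca^2|\ln a|^2M$. The Pauli principle gives $\sum_q\min(q^2,\kappa^2)\,n_q\ge E^0(M)$. For $0<\theta<1$, therefore,

$$
\Sigma\ge\sum_q\min(q^2,\kappa^2)\,\|(d_q+X_{d,q})\Psi\|^2\ge(1-\theta)E^0(M)-C\theta^{-1}a^2|\ln a|^2\kappa^2M .
$$

Choose $\theta=a|\ln a|$. Together with (20), $\Sigma\ge0$ and $E^0(M)\le\kappa^2M$, this proves Proposition 1. ∎

## 5. Spin polarizations

The next statement is an elementary consequence of symmetry and needs no diluteness. It also holds in a spin-independent trap, and for lattice or momentum-cutoff versions of the contact interaction.

**Theorem 3.** For $E_R>0$, every ground state of (1) satisfies

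$$
\langle S_z\rangle=0,\qquad\langle S_z^2\rangle\le N/4 .
$$

If a detuning $\hbar\delta S_z$ is added, then $|\langle S_z\rangle|\le\frac N2|\delta|/\sqrt{\Omega^2+\delta^2}$.

*Proof.* The operator $H_0$ is constant on each irreducible spin multiplet. In a multiplet of spin $S$, the Rabi term selects the state $S_x=-S$, which shows that $M\le N/2$. In that state, $\langle S_z\rangle=0$ and $\langle S_z^2\rangle=S/2\le N/4$. Spin operators do not connect different multiplets, so the bounds extend to superpositions. With detuning, apply the same argument along the axis $(\Omega,0,\delta)$. ∎

There is thus no long-range order along $z$, and no imbalance survives the limit $\delta\to0$ taken after the thermodynamic limit.

The origin of the discrepancy with [4] is simple. In a Slater state the contact energy density is

$$
g\left(n_\uparrow n_\downarrow-|\langle\psi_\uparrow^\dagger\psi_\downarrow\rangle|^2\right).
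$$

The decoupling in [4] keeps only the first term. The second is nonzero whenever the gas is polarized along the Rabi field, and omitting it creates an artificial easy axis along $z$.

The remaining component is $\langle S_x\rangle/N=-\frac12+\langle M\rangle/N$. By Theorem 2 it equals $-\frac12$ exactly when $\Delta\le-C_0y^3$. For $y^3\ll\Delta\ll1$,

$$
\frac{\langle S_x\rangle}N=-\frac12+\Delta^{3/2}\left[1+o(1)\right].
$$

## 6. Conclusions

The Rabi-coupled repulsive Fermi gas has no spontaneous population imbalance. At low density its saturated and partially polarized phases are separated by the line

$$
\hbar\Omega_c=E_K\left[1-\frac{4k_na}{3\pi}-\frac{2(k_na)^2}{\pi^2}+O\big((k_na)^3\big)\right].
$$

To this accuracy, neither clusters of flipped spins nor phase separation can pre-empt the single-impurity threshold. The remainder has the order of the first non-universal term in the perturbative impurity energy [6, 7].

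The proof does not decide whether the transition is continuous inside the strip $|\Delta|\le C_0y^3$, although it bounds any jump of the minority fraction by $Cy^{9/2}$. Theorems 1 and 2 concern bounded repulsive potentials in the singlet channel, and the constants have not been evaluated. Hard cores, triplet interactions and the saturation line at $k_na$ of order one are not covered.
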